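# Uniqueness beyond symmetry breaking in the isoperimetric problem with two power weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isoperimetric problem in $\mathbb R^N$ with perimeter weight $|x|^k$ and volume weight $|x|^l$. The range in which centred balls are optimal was recently determined. We treat the whole subcritical range in which they are not. In every dimension $N\ge2$, the minimizer is unique up to rotations and dilations, and we determine its type. This gives uniqueness of the non-radial extremals of the $L^1$ Caffarelli–Kohn–Nirenberg inequality. It also completes the proof of the conjecture of Díaz, Harman, Howe and Thompson on sectors with density.

## 1. Introduction

Let $N\ge2$. For a set $\Omega$ of locally finite perimeter in $\mathbb R^N\setminus\{0\}$, put
$$P(\Omega)=\int_{\partial^*\Omega}|x|^k\,d\mathcal H^{N-1},\qquad V(\Omega)=\int_\Omega|x|^l\,dx .$$
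We use the parameters
$$m=N-1,\quad a=k+m,\quad b=l+N,\quad c=b-a,\quad \delta=a-mc,\quad \varepsilon=ac-m,$$
and assume $a,b>0$. Note that $c-1=l-k$. A *minimizer* is a set attaining
$$I=\inf\{P(\Omega)/V(\Omega)^{a/b}:\ 0<V(\Omega)<\infty\}.$$

### Previous results

If $\delta<0$ then $I=0$, and if $\varepsilon>0$ then centred balls are unstable [1]. It was conjectured in [7] (for $N=2$) and in [1] that centred balls are optimal otherwise. McGillivray [12] proved this for $N=2$. Fan, Li and Zhang [9] recently proved the inequality for $N\ge3$. They deduced the symmetry conjecture of Caldiroli and Musina [4] for the $L^p$ Caffarelli–Kohn–Nirenberg inequality, whose $L^2$ case is due to Dolbeault, Esteban and Loss [8].

These results do not identify the minimizers in the *symmetry-breaking region*
$$\delta>0,\qquad\varepsilon>0.\tag{1}$$
To my knowledge, the best results there are the following.

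* For $k=l$, minimizers are balls whose boundary passes through the origin ([6] for $N=2$, [2] in general).
* For $N=2$, the problem is equivalent to the one in a sector of angle $\theta_0$ with density $r^p$, $p>0$. Díaz, Harman, Howe and Thompson [7] showed that, as $\theta_0$ grows, minimizers change from circular arcs to "undularies" at some angle $\theta_1$, and then to semicircles through the origin at some angle $\theta_2$. They proved that semicircles are the only minimizers for $\theta_0\ge\pi$, which corresponds to $l\ge k$. They conjectured
$$\theta_1=\frac{\pi}{\sqrt{p+1}},\qquad \theta_2=\frac{\pi(p+2)}{2p+2},$$
and proved that $\theta_2$ is at least this value. The value of $\theta_1$ follows from [12].

### New results

Write $r=|x|$, and let $\theta\in[0,\pi]$ be the angle with a fixed direction.

**Theorem 1.** *Assume (1). A minimizer exists, and it is unique up to null sets, rotations and dilations. It has the following form.*

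* **(A)** *If $N\ge3$ and $l<k$, or if $N=2$ and $\frac1a+\frac1c>2$, it is a smooth domain $\{r<R(\theta)\}$, with $R>0$ on $[0,\pi]$ and $R'<0$ on $(0,\pi)$.*
* **(B)** *If $N\ge3$ and $l=k$, or if $N=2$ and $\frac1a+\frac1c\le2$, it is $\{\theta<\frac\pi{2c},\ r^c<\cos c\theta\}$.*
* **(C)** *If $N\ge3$ and $l>k$, it is a smooth, axially symmetric topological ball whose closure lies in the open half-space $\{r>0,\ \theta<\pi/2\}$.*

The cases $k=l$ and $N=2$, $l\ge k$ are the known ones. The critical line $\delta=0$, where compactness fails, is not considered here.

**Corollary 2.** *The conjecture of [7] holds: $\theta_2=\pi(p+2)/(2p+2)$. For $\theta_1<\theta_0<\theta_2$, the minimizing undulary is unique up to dilations and the reflection of the sector.*

**Corollary 3.** *Assume (1), and let $\Omega$ be the set in Theorem 1. The extremals in $BV_{\rm loc}(\mathbb R^N\setminus\{0\})\cap L^{b/a}(|x|^ldx)$ of*
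$$\int|x|^k\,|Du|\ \ge\ I\Big(\int|x|^l|u|^{b/a}dx\Big)^{a/b}$$
*are exactly the nonzero multiples of $\mathbf 1_\Omega$ and their rotations and dilations.*

### Method

The problem shares a feature with the work of Kurtek and Needham [10]: a power map in polar coordinates converts a two-parameter family of weights into the geometry of cones of varying opening. Here $\rho=r^c/c$ turns $P$ and $V$, up to constants, into perimeter and volume for a single density on the cone over a sphere of radius $c$. For weighted isoperimetry this substitution already appears in [7, 1].

For $N\ge3$, the three cases of Theorem 1 correspond to the cone being narrower than, equal to, or wider than Euclidean space. In the plane, the complex powers $x^c$ and $x^a$ unfold the problem in two ways. They produce explicit arcs of angular widths $\frac\pi{2c}$ and $\frac\pi{2a}$, which glue to a sharp barrier.

As in [5, 2], symmetrization reduces the problem to an ODE. The main new step is to find variables in which this ODE preserves order, so that two distinct solutions cannot both close up.

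We assume (1) throughout, so $c>0$. We write
$$\gamma=(m-1)c,\qquad \beta=a-c=\gamma+\delta .$$

## 2. Reduction to a meridian

With $t=\log r$, the functionals $P$ and $V$ are perimeter and volume on the cylinder $\mathbb R\times\mathbb S^m$ with densities $e^{at}$ and $e^{bt}$. Dilations become translations in $t$.

**Lemma 4.** *Minimizers exist, $I>0$, and $t$ is essentially bounded above on every minimizer.*

*Proof.* Let $A(t)$ be the measure of the slice of $\Omega$ at height $t$. Then $\int e^{at}|dA|\le P(\Omega)$. Since $V(\Omega)<\infty$, we have $A(t)\le|dA|((t,\infty))$ a.e. Hence $a\int e^{at}A\,dt\le P(\Omega)$.

The $BV$ Sobolev inequality on $U_j=(j,j+1)\times\mathbb S^m$ now gives $|\Omega\cap U_j|^{m/N}\lesssim e^{-aj}P(\Omega)$. Therefore
$$V(\Omega\cap U_j)\lesssim\min\{e^{bj},\ e^{-\delta j/m}P(\Omega)^{N/m}\}.$$
A minimizing sequence with $V=1$ thus loses no volume at either end. Local compactness and lower semicontinuity give a minimizer, and $I>0$.

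Let $\Omega$ be a minimizer with $V=1$, and let $v(t)$ be its weighted volume above height $t$. Cutting at height $t$ gives, for a.e. $t$,
$$I\big(v^{a/b}+(1-v)^{a/b}\big)\le I-2e^{-ct}v'.$$
So $-v'\ge\frac I4v^{a/b}$ for large $t$. Since $a/b<1$, $v$ vanishes at a finite height. ∎

Let $\Omega^*$ be obtained by replacing each slice of $\Omega$ with the cap $\{\theta<\alpha(r)\}$ of equal measure. We use two results from [3, Theorems 1.1 and 1.2] on sets of finite Euclidean volume and finite Euclidean perimeter $\operatorname{Per}$.

* **(S1)** $\operatorname{Per}(\Omega^*;\{r\in B\})\le\operatorname{Per}(\Omega;\{r\in B\})$ for every Borel set $B\subset(0,\infty)$.
* **(S2)** Suppose that $\alpha$ is continuous, that $\{0<\alpha<\pi\}$ is an interval, and that $\alpha\in W^{1,1}_{\rm loc}$ there. If $\operatorname{Per}\Omega=\operatorname{Per}\Omega^*$, then $\Omega$ is a rotation of $\Omega^*$.

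By intersecting with annuli, (S1) extends to our sets. So $\Omega^*$ is a minimizer whenever $\Omega$ is. Until Section 6, $\Omega=\Omega^*$ is a minimizer with $V=1$.

**Smoothness.** For compactly supported modifications $\Omega'$ we have $P(\Omega)\le P(\Omega')+I\,V(\Omega\triangle\Omega')$. Standard regularity theory [11, Part III], [13] therefore applies. The boundary $\Sigma$ of $\Omega$ in the cylinder is smooth off a closed set of dimension at most $N-8$. Its blow-ups are minimizing cones, and a point with a flat blow-up is regular.

Rotation orbits off the axis $\{\theta=0,\pi\}$ have dimension $N-2$, so singular points lie on the axis. A blow-up there is axially symmetric, so its link consists of minimal latitude spheres. Only the equator is minimal. Hence $\Sigma$ is smooth.

**The meridian.** Since the slices are caps, $\Sigma$ has a highest point on $\theta=0$. Follow the generating curve $(t(s),\theta(s))$ by arclength from this point until it next meets the axis, at time $L\le\infty$. Write the outer normal as $\cos\psi\,\partial_t+\sin\psi\,\partial_\theta$, with $\psi(0)=0$. The cap property gives $0\le\psi\le\pi$. Put
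$$S=\sin\psi,\quad z=\cos\psi,\quad T=\tan\psi,\quad C=\cot\theta,\quad \kappa=\psi',\quad \mu=SC .$$
The mean curvature is $\kappa+(m-1)\mu$. With $h=\frac abIe^{ct}>0$, the Euler–Lagrange equation reads
$$t'=-S,\qquad\theta'=z,\qquad\kappa=h-az-(m-1)\mu,\qquad h'=-chS.\tag{2}$$

If $L<\infty$, smoothness gives $(\theta,\psi)(L)=(\pi,0)$ or $(0,\pi)$. If $L=\infty$, then $t\to-\infty$, because $t$ is monotone and $\Sigma$ is properly embedded. At an endpoint on the axis, $\mu=\kappa$ and $m\kappa=h-az$. We denote these values of $\kappa$ by $\kappa_0$ and $\kappa_L$.

A smooth solution $(\theta,\psi,h)$ is determined by its values at an endpoint on the axis. Indeed, near that point
$$(S\sin^{m-1}\theta)_\theta=(h-az)\sin^{m-1}\theta,\qquad h_\theta=-chT,$$
and Gronwall's inequality applies to the integrated equations. We call this *axis uniqueness*.

**Stability.** The second variation $\mathcal A(\varphi)=-\int_\Sigma\varphi\,\mathcal L\varphi\,e^{at}$ is nonnegative on compactly supported Lipschitz functions with $\int_\Sigma\varphi he^{at}=0$. Here $-\mathcal L$ is the linearization of (mean curvature) $+\,az-h$. Translating $\Sigma$ in $t$ shows that $\mathcal Lz=ch$. Integration by parts then gives
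$$\mathcal A(zv)=\int_\Sigma\big(z^2|\nabla v|^2-chzv^2\big)e^{at}.\tag{3}$$
The formula also holds when $zv$ is restricted to one component of $\{z>0\}$ and extended by zero.

**Lemma 5.** *We have $0<\psi<\pi$ on $(0,L)$, $\kappa_0>0$, and $\kappa_L\ne0$ if $L<\infty$. There is $s_*\in(0,L]$ such that $z>0$ on $[0,s_*)$ and $z\le0$ on $[s_*,L)$.*

*Proof.* The centred sphere $\psi\equiv0$, $h\equiv a$ is excluded by (3) with $v=\cos\theta$, because $ac>m$. If $\psi=\kappa=0$ at some point, then $h=a$ there, and uniqueness gives this sphere. If $\psi=\pi$ at some point, then $\kappa>0$ there. These observations prove the first sentence.

Suppose that $\{z>0\}$ has two components. On each, take $v=1$ in (3). If the component is unbounded, cut $v$ off near $t=-\infty$; the error tends to zero because $P(\Omega)<\infty$. This gives two disjointly supported functions with $\mathcal A<0$. A linear combination of them satisfies the volume constraint, contradicting stability. ∎

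## 3. The shape of the meridian

Define
$$E=\kappa-\mu=h-az-m\mu,\qquad M=e^{\beta t}E\sin^m\theta,\qquad\lambda=\varepsilon/\delta,\qquad g=\mu-\lambda z .$$
Since $\varepsilon-\delta=(c-1)(a+m)$, the numbers $\lambda-1$ and $c-1$ have the same sign. From (2),
$$\mu'=zCE-Sz,\qquad E'=(\beta S-mzC)E+S(\delta\mu-\varepsilon z).\tag{4}$$
Consequently
$$M'=\delta e^{\beta t}S\,g\sin^m\theta,\qquad g'=\frac{\lambda E}S+\Big(\lambda S+\frac{zE}S\Big)g+(\lambda^2-1)Sz.\tag{5}$$
The second identity holds with any constant in place of $\lambda$.

The function $E\sin^m\theta$ is bounded and vanishes at axis endpoints, and $\beta>0$. Hence
$$M(0)=0,\qquad M(s)\to0\quad\text{as } s\to L.\tag{6}$$
Put $X=-EC/S$. Integrating the first identity of (5) from the axis shows that $E=O(S^2)$ there, and that
$$X(0)=\frac{\varepsilon-\delta\kappa_0}{m+2},\qquad X(L)=\frac{\varepsilon+\delta\kappa_L}{m+2}\ \text{ if }L<\infty,\ \psi(L)=\pi.\tag{7}$$

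**Lemma 6.** *Let $\eta=\pm1$ and $[s_0,s_1]\subset[0,L)$. Suppose $\eta M(s_0)\ge0$ and $\eta(\lambda-1)z\ge0$ on $[s_0,s_1]$. Suppose also that either $\eta g(s_0)>0$, or $g(s_0)=0$ and $\eta(\lambda-1)z(s_0)>0$. Then $\eta g>0$ on $(s_0,s_1]$, and $\eta M$ is strictly increasing there.*

*Proof.* First, $\eta g>0$ just after $s_0$. If $g(s_0)=0$ and $s_0>0$, this follows from (5). If $s_0=0$ and $g(0)=0$, then (7) gives $E=o(S^2)$, so $g'/S\to\lambda^2-1$.

At a first later zero of $g$ we would have $\eta E>0$. Then (5) gives $\eta g'>0$, which is impossible. ∎

We also use the following observation.

**(O)** If $s_*\le s_1<L$ and $\theta<\pi/2$ on $(s_1,L)$, then $M<0$ on $[s_1,L)$.

Indeed, $g=\mu-\lambda z>0$ on $(s_1,L)$, so $M$ increases strictly to $0$.

**Proposition 7.**

1. *If $c=1$, the meridian is that of the set in (B).*
2. *If $c<1$, then $z>0$ and $E>0$ on $(0,L)$. Either $L<\infty$ and $\theta(L)=\pi$, or $m=1$ and the meridian is that of the set in (B).*
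3. *If $c>1$ and $m\ge2$, then $L<\infty$ and $(\theta,\psi)(L)=(0,\pi)$. On $(0,L)$ we have $\theta<\pi/2$, $E<0$ and $\kappa>0$.*

*Proof.* We first record what happens if $s_*=L=\infty$. By (2), $\big(e^{at}(z-h/b)\big)'=(m-1)e^{at}S\mu$. Regarding $\mu$ as a function of $t$, we get
$$z=\frac hb-(m-1)e^{-at}\int_{-\infty}^te^{a\tau}\mu(\tau)\,d\tau.\tag{8}$$
Moreover $\int h\,ds\le\int h(S+z)\,ds<\infty$. So $(m-1)\int_0^s\mu=\int_0^sh-a\theta-\psi$ is bounded. Since $\int S\,ds=\infty$, this forces $\theta\uparrow\pi/2$ when $m\ge2$. We also note that
$$(e^{-t}\cos\theta)'=e^{-t}\sin(\psi-\theta).\tag{9}$$

**Case $c=1$.** If $g(0)\ne0$, Lemma 6 contradicts (6). So $\kappa_0=1$. Axis uniqueness gives $\psi=\theta$ and $h=(a+m)\cos\theta$.

**Case $c<1$.** Suppose $M\le0$ and $g\le0$ at some point of $[0,s_*)$. By Lemma 6, from then until $s_*$ we have $g<0$ and $M$ decreases strictly. If $s_*=L$, this contradicts (6). If $s_*<L$, it gives $\kappa(s_*)=E+g<0$, whereas $\psi$ reaches $\pi/2$ from below. So there is no such point. It follows that $g(0)>0$ and that $M>0$ on $(0,s_*)$.

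Suppose $s_*<L$. By (O), $\theta(s_*)\ge\pi/2$. While $\theta\ge\pi/2$ and $z\le0$, both $\kappa$ and $E$ are at least $h$. Hence $\psi$ increases and $\theta$ falls below $\pi/2$, with $M>0$ at the crossing. This contradicts (O). So $s_*=L$, and $\theta(L)=\pi$ if $L<\infty$.

Now let $L=\infty$. If $m=1$, (8) gives $h=bz$. Then $\kappa=cz$ and $\psi=c\theta$, which is (B).

If $m\ge2$, then $\theta\uparrow\pi/2$. The ratio $S/\sin\theta$ increases, since its logarithmic derivative is $zE/S$. It is therefore less than $1$, so $\psi<\theta$. By (9), $0<\mu<\cos\theta=O(e^t)$. As $c<1$, (8) gives $z\gtrsim e^{ct}$ for $t\to-\infty$. Then $\pi/2-\theta\ge\int_{-\infty}^tz\,d\tau\gtrsim e^{ct}$, contradicting $\cos\theta=O(e^t)$.

**Case $c>1$, $m\ge2$.**

*Step 1: $E<0$, $\theta<\pi/2$ and $s_*<L$.* Suppose $M\ge0$ and $g\ge0$ at some point of $[0,s_*)$. If $s_*=L$, Lemma 6 contradicts (6). If $s_*<L$, it gives $M(s_*)>0$ and $\mu(s_*)=g(s_*)>0$, contradicting (O). Hence $g(0)<0$ and $E<0$ on $(0,s_*)$.

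Next, $\mu>z$ on $(0,s_*)$. Otherwise, the second identity of (5) with $1$ in place of $\lambda$ shows that $\mu-z$ becomes and stays negative up to $s_*$. Then $g<0$ there as well, and we contradict either (6) or $\kappa(s_*)\ge0$. Thus $\theta<\psi<\pi/2$ on $(0,s_*)$.

If $s_*=L$, then $L=\infty$, and (9) gives $\mu>\cos\theta\gtrsim e^t$. As $c>1$, (8) makes $z$ negative for $t\to-\infty$, a contradiction. So $s_*<L$.

If $\theta(s_*)=\pi/2$, then $E(s_*)=h>0$, which is false. Hence $\theta<\pi/2$ throughout, and (O) gives $E<0$ on $(0,L)$. In particular $X>0$.

*Step 2: $\kappa>0$ on $[s_*,L)$.* From (2) and (4),
$$\kappa'=S\big[a\kappa-ch+(m-1)z(1+X)\big].$$
If $\kappa\le0$ at a point of $[s_*,L)$, then $\kappa$ decreases strictly from there on. Since $\psi\ge\pi/2$, this forces $L<\infty$ and $\pi/2\le\psi(L)<\pi$, which is impossible. So $\kappa>0$ on $[s_*,L)$. It follows that $\theta$ reaches $0$ in finite time.

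*Step 3: $\kappa>0$ on $(0,s_*)$.* On this arc, use $\theta$ as the variable. Put
$$w=e^{at}\sin^{m-1}\theta,\qquad\mathcal D\sigma=(w\sigma)_\theta/w,\qquad\sigma=\kappa\tan\theta .$$
Differentiating (2) gives $\mathcal D\kappa=-cTh+(m-1)S/\sin^2\theta$. Hence
$$\mathcal D\sigma=-cTh\tan\theta+(h-az)/\cos^2\theta .$$
Differentiating again, with $T_\theta=\kappa/z^3$, we obtain
$$h\cos^2\theta\left[\Big(\frac{\mathcal D\sigma}h\Big)_\theta+\frac{c\sigma}{z^3}\right]=\kappa(2\tan\theta+\beta T)-\gamma T\mu-2(\varepsilon+1)S.\tag{10}$$
The right side is negative wherever $\kappa\le0$. In particular, $\sigma$ has no interior local minimum with value zero.

We know that $\kappa>0$ at $0$ and at $s_*$. If the claim fails, there is therefore an interior interval $[\theta_-,\theta_+]$ with $\sigma<0$ inside and $\sigma=0$ at the ends. Multiplying the bracket in (10) by $w\sigma$ and integrating gives
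$$\int_{\theta_-}^{\theta_+}\frac{w(\mathcal D\sigma)^2}h<cB,\qquad B:=\int_{\theta_-}^{\theta_+}\frac{w\sigma^2}{z^3}.$$

Define $v$ on $[0,\theta(s_*)]$ by $v_\theta=-\sigma/z^3$ on $[\theta_-,\theta_+]$, $v_\theta=0$ elsewhere, and $\int whv\,d\theta=0$. Then $B=\int_{\theta_-}^{\theta_+}wv\,\mathcal D\sigma$. Cauchy–Schwarz yields $B<c\int whv^2d\theta$.

The function $zv$, extended by zero, satisfies the volume constraint. By (3), $\mathcal A(zv)$ is a positive multiple of $B-c\int whv^2d\theta<0$. This contradicts stability. ∎

## 4. Uniqueness for $c<1$

Call the meridian a *graph* if $L<\infty$ and $\theta(L)=\pi$. Use $\theta$ as the variable and put $Z=E/S>0$. By (4),
$$S_\theta=S(C+Z),\qquad Z_\theta=\beta TZ-(m+1)CZ-Z^2-\varepsilon+\delta TC .$$
The last term changes sign at the equator. To remove it, define
$$G(S)=\int_0^1\frac{S\rho^{m+1}}{\sqrt{1-S^2\rho^2}}\,d\rho,\qquad Y=Z-\delta G(S).$$
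The function $G$ is continuous and strictly increasing on $[0,1]$, and $SG_S+(m+1)G=T$. Substitution gives
$$(\log S)_\theta=C+Y+\delta G,\qquad Y_\theta+(m+1)CY=\Phi(S,Y)-\varepsilon,\tag{11}$$
where
$$\Phi(S,Y)=(Y+\delta G)(\gamma T+m\delta G-Y).$$
For $m=1$ the term $\gamma T$ is absent, and (11) makes sense also at $S=1$.

**Lemma 8.** *Let $(S_i,Y_i)$, $i=1,2$, solve (11) on $(0,\bar\theta)$, where $\bar\theta\le\pi$. Suppose that $Z_2>0$. Suppose that near $0$ we have $S_1>S_2$, and that $Y_i$ and $\gamma T_i$ are bounded there. Then $S_1>S_2$ on $(0,\bar\theta)$. If $\bar\theta=\pi$, the functions $Y_i,\gamma T_i$ cannot all be bounded.*

*Proof.* Let $\Delta$ denote the first solution minus the second. Wherever $S_1>S_2$,
$$\Phi(S_1,Y_2)-\Phi(S_2,Y_2)=\delta\,\Delta G\,(\gamma T_1+m\delta G_1+\delta G_2)+Z_2\big(\gamma\Delta T+(m-1)\delta\Delta G\big)>0 .$$
Also $\Phi(S_1,Y_1)-\Phi(S_1,Y_2)=A\,\Delta Y$, with $A=\gamma T_1+(m-1)\delta G_1-Y_1-Y_2$. Hence
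$$W=\Delta Y\,\sin^{m+1}\theta\,\exp\Big(-\int_0^\theta A\Big)$$
starts at $0$ and increases strictly as long as $S_1>S_2$. On that interval, $(\log(S_1/S_2))_\theta=\Delta Y+\delta\Delta G>0$. So $S_1>S_2$ persists up to $\bar\theta$.

If $\bar\theta=\pi$ and all the functions were bounded, then $W\to0$ at $\pi$, which is impossible. ∎

For a graph, $Y$ and $T$ are bounded, and $S\sim\kappa_0\theta$ at $0$. By Lemma 8, any two graphs have the same $\kappa_0$. By axis uniqueness they coincide. With Proposition 7, this determines the meridian for $c<1$ and $m\ge2$.

### The planar threshold

Let $m=1$ and $c<1$, and put $\bar\theta=\frac\pi{2c}+\frac\pi{2a}$.

**If $\bar\theta\le\pi$, there is no graph.** Define
$$S_1(\theta)=\begin{cases}\sin c\theta,&0<\theta\le\frac\pi{2c},\\[2pt] \cos\big(a(\theta-\frac\pi{2c})\big),&\frac\pi{2c}\le\theta<\bar\theta.\end{cases}$$
The first piece is a semicircle in the coordinate $x^c$, and the second is a half-line in the coordinate $x^a$.

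The function $h=(S_1)_\theta+az$ equals $b\cos c\theta$ on the first piece and $0$ on the second. In both cases $h_\theta=-cTh$, which is all that the derivation of (11) uses. Since $S_1$ is $C^1$, it gives a solution of (11) on $(0,\bar\theta)$. The function $Y_1$ is bounded near $0$, and is bounded everywhere if $\bar\theta=\pi$.

Suppose $S_2$ is a graph. For $m=1$, the quantity $e^{at}(z-h/b)$ is constant along it. This constant is positive, because at $s=L$ we have $z=1$ and $h=a+\kappa_L<a$. Hence $h(0)<b$, that is, $\kappa_0<c$.

So Lemma 8 applies. If $\bar\theta<\pi$, its first conclusion contradicts $S_1(\bar\theta)=0<S_2(\bar\theta)$. If $\bar\theta=\pi$, its second conclusion fails.

**If $\bar\theta>\pi$, the set in (B) is not a minimizer.** This is proved in [7]; we recall the reason. The set can occur only if $c\ge1/2$. Its complement has a corner of angle $2\pi-\pi/c$ at the origin. In the coordinate $x^a/a$, weighted length is Euclidean length, and this angle becomes $a(2\pi-\pi/c)<\pi$. Cutting the corner decreases $P$ and increases $V$.

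## 5. Uniqueness for $c>1$ and $m\ge2$

Now $\gamma>1$. By Proposition 7, $\psi\in(0,\pi)$ can serve as the variable. Put
$$f=-E/S>0,\qquad K=\kappa/S=C-f>0,\qquad\zeta=\cot\psi,\qquad y=f/C\in(0,1),\qquad u=\zeta/C .$$
Then $X=fC$, $u=z/\mu$, and
$$h=S(mC-f)+az=\mu(m-y+au).\tag{12}$$
Let a dot denote $S^{-1}\,d/ds$. From (2) and (4),
$$\dot\psi=K,\quad\dot C=-\zeta(1+C^2),\quad\dot\zeta=-(1+\zeta^2)K,\quad\dot f=\gamma f-\delta K+\zeta(\varepsilon-mCf-fK).\tag{13}$$
It follows that
$$\begin{aligned}
\dot u&=y-1+u^2(1+X),\\
\dot X/C^2&=\gamma y-(1-y)(\delta+uX)+u\big(\varepsilon-(m+1)X-y\big),\\
\dot y&=\dot X/C^2+2u(y+X).
\end{aligned}\tag{14}$$
At both ends $y\to0$. Also $u\to1/\kappa_0$ as $\psi\to0$, and $u\to-1/\kappa_L$ as $\psi\to\pi$.

### Two a priori inequalities

**Lemma 9.** *Let $\Gamma=\gamma-\frac u{1+u}$. For $0<\psi\le\pi/2$,*
$$J_+:=\Gamma y-u\big((m+1)X-\varepsilon\big)>0 .$$

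*Proof.* By (7), $J_+$ has a positive limit at $\psi=0$. It is also positive at $\psi=\pi/2$. At a zero in between we have $u>0$, and
$$\dot X/C^2=-(1-y)(\delta+uX)-\frac{u^2y}{1+u}<0,\qquad(m+1)uC^2=\Gamma+\frac{u\varepsilon}y .$$
Put $\tilde\Gamma=\Gamma+u/(1+u)^2$. Since $\Gamma\ge1/(1+u)$, we have $0<\tilde\Gamma\le2\Gamma$. At the zero, (14) gives
$$\dot J_+=-\frac{u\varepsilon}y\,\frac{\dot X}{C^2}+2u\Gamma(y+X)-\frac yu\,\tilde\Gamma\dot u\ >\ 2u\Gamma(y+X)-2u\Gamma y(1+X)\ \ge\ 0 .$$
So $J_+$ has no first zero. ∎

**Lemma 10.** *Let $A=(m+1)X+1-\varepsilon$. For $\pi/2\le\psi<\pi$,*
$$J_-:=\tfrac\gamma2(1+y)-uA>0 .$$

*Proof.* At a zero of $J_-$ we have $u<0$ and $A<0$. Put $B=\frac\gamma2+\delta+u(X-1)$. There, (14) gives $\dot X=-C^2(1-y)B$ and
$$\dot J_-=(1-y)\Big[A-\tfrac\gamma2\big(\tfrac\gamma2+\delta\big)+(m+1)uC^2B\Big].$$
We have $A=(m+1)(X+1)-ac$, and (12) gives $au>y-m$. Hence
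$$(m+1)u(X+1)=\tfrac\gamma2(1+y)+acu>-\tfrac c2(m+1)(1-y).$$
Therefore $u(X-1)>u(X+1)>-c/2\ge-\gamma/2$, so $B>0$. Thus $\dot J_-<0$ at every zero. If the lemma failed, $J_-$ would consequently be negative near $\psi=\pi$.

On the other hand, $\kappa_L>a/m$ and $\varepsilon<ac$. So (7) gives
$$\lim_{\psi\to\pi}J_->\frac\gamma2-\frac{\varepsilon}{(m+2)\kappa_L}>c\Big(\frac{m-1}2-\frac m{m+2}\Big)\ge0 ,$$
a contradiction. ∎

### The comparison variable

Define
$$D=C+\max(\zeta,0),\qquad Q=fD .$$
The function $Q$ is continuous along the meridian, and it is smooth on each side of $\psi=\pi/2$. By (13), $Q_\psi=F(\psi,Q,C)$, where
$$F=-\delta D-(m+2)\zeta Q+\frac1K\begin{cases}(\gamma-1)Q+\varepsilon\zeta D-(m+1)\zeta fQ+(1+\zeta^2)f^2,&\zeta\ge0,\\[2pt] \gamma Q+\varepsilon\zeta C-\zeta f\big((m+1)Q+1\big),&\zeta<0.\end{cases}$$
Here $f=Q/D$ and $K=C-f$. At $\psi=\pi/2$ the formula gives the left derivative.

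**Lemma 11.** *Suppose that at some $\psi$ two meridians have the same value of $Q$, and $C_1<C_2$. Then $F(\psi,Q,C_1)>F(\psi,Q,C_2)$.*

*Proof.* Fix $\psi$ and $Q$, and let $C$ vary in $[C_1,C_2]$. Then $\partial_Cf=-f/D$ and $\partial_CK=1+f/D$. So $K>0$ and $0<y<1$ on the whole interval. We show that $\mathcal R=-K^2\partial_CF$ is positive there.

*Case $\zeta\ge0$.* The function
$$CDJ_+=Q(\gamma-\zeta/D)-(m+1)\zeta QC+\varepsilon\zeta D$$
is concave in $C$. By Lemma 9 it is positive at both endpoints, so $J_+>0$ throughout. Differentiating $F$ gives
$$\mathcal R=\delta K^2+\varepsilon\zeta(\zeta+2f)+(\gamma-1)f(D+f)+(1+\zeta^2)f^2\,\frac{D+f+2K}D-(m+1)\zeta f^2(2C+\zeta).$$
Since $y<1$,
$$\zeta+2f\ge(2+u)f,\qquad D+f\ge(2+u)f,\qquad\frac{D+f+2K}D\ge\frac{2+u}{1+u}.$$
Using $\Gamma=\gamma-1+\frac1{1+u}$, we conclude that
$$\mathcal R\ge\delta K^2+(2+u)f\big[\varepsilon\zeta+\Gamma f-(m+1)\zeta X\big]=\delta K^2+(2+u)XJ_+>0 .$$

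*Case $\zeta<0$.* Now $X=Q$ is fixed. The function $CJ_-=\frac\gamma2(C+X/C)-\zeta A$ is increasing in $C$, because $C^2>X$. By Lemma 10, $J_->0$ throughout. Differentiating $F$ gives
$$\mathcal R=\delta K^2+2XJ_->0 .\qquad∎$$

**Proposition 12.** *For $c>1$ and $m\ge2$, any two meridians give the same solution $(\theta,\psi,h)$.*

*Proof.* By axis uniqueness, it suffices to exclude $\kappa_{0,1}<\kappa_{0,2}$. At $\psi=0$,
$$h=m\kappa_0+a,\qquad Q=\frac{\varepsilon-\delta+\varepsilon/\kappa_0-\delta\kappa_0}{m+2}.$$
So for small $\psi$ we would have
$$h_1<h_2\quad\text{and}\quad Q_1>Q_2.\tag{15}$$

We claim that (15) persists on $(0,\pi)$. By (12), $h$ is strictly increasing in $C$ when $\psi$ and $Q$ are fixed. Consider a first value of $\psi$ at which (15) fails.

* If both inequalities become equalities, the two states coincide. ODE uniqueness gives a contradiction.
* If $Q_1=Q_2$ and $h_1<h_2$, then $C_1<C_2$. By Lemma 11, $Q_1-Q_2$ has positive left derivative. This is impossible at its first zero.
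* If $h_1=h_2$ and $Q_1>Q_2$, then $mC_1-f_1=mC_2-f_2$. Since $Q$ increases in both $f$ and $C$, we get $C_1>C_2$. Hence $K_1<K_2$, because $K=(mC-f)-(m-1)C$. As $(\log h)_\psi=-c/K$, the function $\log(h_2/h_1)$ has positive derivative. This is impossible at its first zero.

So (15) holds on $(0,\pi)$. At $\psi=\pi$,
$$h=m\kappa_L-a,\qquad Q=\frac{\varepsilon+\delta\kappa_L}{m+2}.$$
Both are strictly increasing in $\kappa_L$, so (15) forces $\kappa_{L,1}=\kappa_{L,2}$. Axis uniqueness at this endpoint makes the two solutions equal, a contradiction. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Existence is Lemma 4. For $N=2$ and $c>1$, the theorem is the result of [7] quoted in the introduction.

In all other cases, Sections 3–5 determine $(\theta,\psi,h)$ for a symmetrized minimizer $\Omega$. Since $h$ is a constant multiple of $e^{ct}$, the meridian is determined up to dilation. It bounds a region $\Omega_0$ of the stated form.

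Because the slices are caps, $\Omega$ and $\Omega_0$ agree at all heights above the infimum of $t$ on the meridian. We check that they agree everywhere.

* In case (B), these are all the heights.
* In case (A), $\Omega\subset\Omega_0$ and $P(\Omega)\ge P(\Omega_0)$. Minimality gives $\Omega=\Omega_0$.
* In case (C), $\Omega=\Omega_0\sqcup\Omega'$ with $P(\Omega)=P(\Omega_0)+P(\Omega')$. Strict concavity of $V\mapsto V^{a/b}$ gives $V(\Omega')=0$.

Finally, let $\Omega$ be an arbitrary minimizer. Then $\Omega^*$ is the set just determined, and $P(\Omega)=P(\Omega^*)$. The two measures on $(0,\infty)$ compared in (S1) are ordered and give the same integral to $r^k$, so they are equal. A point is removable for perimeter when $N\ge2$. Hence $\operatorname{Per}\Omega=\operatorname{Per}\Omega^*<\infty$.

In each of the three cases, the cap angle $\alpha$ is continuous and $\{0<\alpha<\pi\}$ is an interval. On that interval $\alpha$ is smooth, because $S>0$. By (S2), $\Omega$ is a rotation of $\Omega^*$. ∎

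**Proof of Corollary 2.** Put $c=\theta_0/\pi$. The complex power $x\mapsto x^c$ maps a half-plane onto the sector. Up to constant factors, it pulls the density $r^p$ back to our weights with $a=c(p+1)$ and $b=c(p+2)$. Thus $\delta=cp>0$, and
$$\varepsilon>0\iff\theta_0>\frac\pi{\sqrt{p+1}},\qquad\frac1a+\frac1c>2\iff\theta_0<\frac{\pi(p+2)}{2p+2}.$$
By reflection, the half-plane minimizers are exactly the halves of those planar minimizers that are symmetric about the boundary line. Case (A) gives an undulary, and case (B) gives a semicircle through the origin. Each of these planar sets has exactly one axis of symmetry, which gives the uniqueness statement. The range $\varepsilon\le0$ is covered by [12]. ∎

**Proof of Corollary 3.** Apply the coarea formula, the definition of $I$, and Minkowski's inequality to the level sets of $u_+$ and $u_-$. This proves the inequality. Since $b/a>1$, equality forces $u$ to have one sign, and almost all of its nontrivial level sets to coincide and be minimizers. Theorem 1 identifies that set. ∎

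## References

1. A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M. R. Posteraro, *Some isoperimetric inequalities on $\mathbb R^N$ with respect to weights $|x|^\alpha$*, J. Math. Anal. Appl. 451 (2017), 280–318.
2. W. Boyer, B. Brown, G. Chambers, A. Loving, S. Tammen, *Isoperimetric regions in $\mathbb R^n$ with density $r^p$*, Anal. Geom. Metr. Spaces 4 (2016).
3. F. Cagnetti, M. Perugini, D. Stöger, *Rigidity for perimeter inequality under spherical symmetrisation*, Calc. Var. Partial Differential Equations 59 (2020).
4. P. Caldiroli, R. Musina, *Symmetry breaking of extremals for the Caffarelli–Kohn–Nirenberg inequalities in a non-Hilbertian setting*, Milan J. Math. 81 (2013), 421–430.
5. G. Chambers, *Proof of the log-convex density conjecture*, J. Eur. Math. Soc. 21 (2019).
6. J. Dahlberg, A. Dubbs, E. Newkirk, H. Tran, *Isoperimetric regions in the plane with density $r^p$*, New York J. Math. 16 (2010).
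7. A. Díaz, N. Harman, S. Howe, D. Thompson, *Isoperimetric problems in sectors with density*, Adv. Geom. 12 (2012); arXiv:1012.0450.
8. J. Dolbeault, M. J. Esteban, M. Loss, *Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces*, Invent. Math. 206 (2016), 397–440.
9. S. Fan, G.-D. Li, J. Zhang, *Symmetry and symmetry breaking for the general-$p$ Caffarelli–Kohn–Nirenberg inequality*, arXiv:2611.38792.
10. S. Kurtek, T. Needham, *Simplifying transforms for general elastic metrics on the space of plane curves*, arXiv:1803.10894.
11. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
12. I. McGillivray, *Some isoperimetric inequalities in the plane with radial power weights*, arXiv:2104.01961.
13. F. Morgan, *Regularity of isoperimetric hypersurfaces in Riemannian manifolds*, Trans. Amer. Math. Soc. 355 (2003).
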